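\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\lv}{\vec\lambda}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dat}{\bm{d}}

\title{The optimal number of nodes for meshfree likelihood interpolation of inspiralling compact binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
Meshfree interpolation accelerates the reconstruction of compact binary sources by predicting the likelihood from matched-filter outputs at scattered nodes. Existing versions use hundreds to thousands of nodes, work on small regions of parameter space, and carry no error guarantee. We determine how many nodes are needed. For the aligned-spin 3.5PN \texttt{TaylorF2} model, on any compact prior region with non-empty interior, the least number of nodes giving uniform error $e^{-L}$ is $(1+o(1))L/\ln\ln L$. The upper bound holds for every post-Newtonian phase model, whatever its number of parameters $d$, and improves on the $O(L^d)$ bound quoted in the reduced-order modelling literature. The matching lower bound applies also to reduced bases and to any linear summary of the data. For wide priors we obtain a second sharp law: the number of nodes is asymptotic to the time--frequency area swept by the templates. The online cost is linear in the number of nodes. For a GW170817 prior of the size on which 800 radial basis function nodes have been used, we prove that 50 nodes give an error below $10^{-8}$ at every point.

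\section{Introduction}
\label{sec:intro}

Electromagnetic follow-up of a neutron star merger such as GW170817 depends on a prompt estimate of its position and masses. Bayesian parameter estimation (PE) provides this estimate through millions of likelihood evaluations. Each of them correlates minutes of data with a new template, and the signals lengthen as detectors improve at low frequency.

Fast likelihood methods mostly follow one of two ideas.
\begin{enumerate}
\item[i.] \emph{Interpolation over the parameters.} The matched-filter output is computed at a set of nodes and interpolated between them. Early schemes used grids~\cite{croce,mitra,smith}. Pathak and collaborators~\cite{thesis,pathak} replaced the grid by scattered nodes, a singular value decomposition (SVD) and radial basis functions (RBFs). They used 800 nodes for four intrinsic parameters and 2500 for six, and they identified narrow priors as a limitation. Sharma et al.~\cite{sharma} added higher multipoles and metric-guided nodes. In these works the nodes and kernels are tuned empirically.
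\item[ii.] \emph{Compression in frequency.} The waveform is evaluated at a few frequencies only. Examples are reduced order quadrature (ROQ)~\cite{field,canizares}, heterodyning or relative binning~\cite{cornish,zackay}, and multibanding~\cite{vinciguerra,morisaki}.
\end{enumerate}
In both cases the size of the representation is limited by the Kolmogorov width $E_n$ of the template family, the smallest worst-case error of an $n$-dimensional basis. A recent review~\cite{tiglio} gives the bound $E_n\le C\exp(-cn^{1/d})$, which follows from analyticity in the $d$ parameters. This bound cannot explain the finding of Herrmann et al.~\cite{herrmann} that adding two spins to \texttt{TaylorF2} enlarges a reduced basis by only $6.6\%$. We know of no published determination of the true rate, and no published lower bound, for this model.

In this work, (a) we show that $\ln(1/E_n)=(1+o(1))\,n\ln\ln n$ for \texttt{TaylorF2}, and we give a meshfree scheme that attains this rate. Further post-Newtonian (PN) terms or parameters cannot make the leading term worse. (b) We find the sharp growth of the number of nodes with the width of the prior. (c) We give a non-asymptotic error bound and evaluate it for GW170817. The scheme combines known tools, which we credit as they appear. The sharp laws are the new content, above all the lower bound in (a). All results are analytical, and no simulations or timings are reported.

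Section~\ref{sec:pe} defines the problem and Section~\ref{sec:meshfree} describes the scheme. Section~\ref{sec:results} states the results, Section~\ref{sec:speed} compares costs, and Section~\ref{sec:conclusion} discusses limitations. The longer proofs are in the Appendix.

\section{Parameter estimation}
\label{sec:pe}

\subsection{Waveform model}
We fix a band $[f_{\rm low},f_{\rm high}]$ with geometric mean $f_0$, and put
\[
x=\tfrac13\ln(f/f_0)\in[-a,a],\qquad v=e^x .
\]
The parameters $\lv$ range over a compact prior region $\PP\subset\mathbb R^d$. The templates $h_{\lv}\propto f^{-7/6}e^{\ii\Phi(x;\lv)}$ have unit norm for the complex inner product $\langle g|h\rangle=4\int g^*h\,S_n^{-1}df$. We call $\Phi$ a \emph{PN phase} if it is a finite sum
\begin{equation}
\Phi(x;\lv)=\sum_{k,l}c_{kl}(\lv)\,x^l e^{kx},
\label{eq:pn}
\end{equation}
with real $k$, integers $l\ge0$, and real coefficients that are smooth near $\PP$. This covers every PN order, tidal terms, small-eccentricity phase corrections and power-law deviations from general relativity.

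The main example is the aligned-spin 3.5PN \texttt{TaylorF2} phase. Let $M$ be the total mass, $\delta=(m_1-m_2)/M$, $\eta=(1-\delta^2)/4$, $\chi_{s,a}=(\chi_{1z}\pm\chi_{2z})/2$ and $u=(\pi Mf_0)^{1/3}$. Then
\begin{align}
\Phi&=\frac{3}{128\eta}\Big[\sum_{k=0}^{7}\varphi_k\,(uv)^{k-5}+\Big(3\hat\varphi_5-\frac{6848}{21}uv\Big)\ln(uv)\Big]\nonumber\\
&=\sum_{k=-5}^{2}c_kv^k+(c'+c''v)\,x .
\label{eq:tf2}
\end{align}
Here $\varphi_0=1$, $\varphi_1=0$, and $\varphi_2$ depends only on $\eta$. All $\varphi_k$, and $\hat\varphi_5$, are polynomials in $(\delta,\chi_s,\chi_a)$~\cite{khan,mishra}. Our results hold with or without the terms quadratic and cubic in the spins.

Dividing out the amplitude identifies $h_{\lv}$ with $e^{\ii\Phi(\cdot;\lv)}$ in $L^2([-a,a],w\,dx)$, where the probability density $w$ is set by the noise spectrum. For the lower bounds we assume that $w$ is continuous and positive. The letter $C$ denotes constants that may depend on the model, the band, $\PP$ and $w$, and may change from line to line.

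\subsection{The likelihood function}
The data $\dat$ enter through the overlap $z(\lv,t)=\langle\dat\,|\,h_{\lv}\,e^{-2\pi\ii ft}\rangle$. For a network of detectors, the phase-marginalized log-likelihood ratio is~\cite{thesis}
\begin{equation}
\ln\mathcal L=\ln I_0\Big(\Big|\sum_i\mathcal A^{(i)}z^{(i)}(\lv,t^{(i)})\Big|\Big)-\frac{\rho^2}{2},
\qquad \rho^2=\sum_i|\mathcal A^{(i)}|^2 .
\label{eq:like}
\end{equation}
The amplitudes $\mathcal A^{(i)}$ and arrival times $t^{(i)}$ are known in closed form, and $\rho$ is the optimal signal-to-noise ratio of the trial signal. Only $z$ needs to be interpolated.

We say that nodes $\lv_1,\dots,\lv_N\in\PP$ and weights $\beta_j(\lv)$ have \emph{error} $\eps$ if
\begin{equation}
\Big|z(\lv,t)-\sum_{j=1}^N\beta_j(\lv)\,z(\lv_j,t)\Big|\le\eps\|\dat\|
\quad\text{for all }\dat,\ t\text{ and }\lv\in\PP .
\label{eq:def}
\end{equation}
Grid interpolation has this form, and so does the RBF scheme of~\cite{thesis} before its SVD is truncated. We write $N(\eps)$ for the least possible $N$, and $L=\ln(1/\eps)$.

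Equation~\eqref{eq:def} is equivalent to $\|h_{\lv}-\sum_j\beta_jh_{\lv_j}\|\le\eps$ on $\PP$. Hence $\eps\ge E_N$, where
\[
E_n=\inf_{\dim V\le n}\ \max_{\lv\in\PP}\ \operatorname{dist}(h_{\lv},V).
\]
The same width limits any method that keeps only $n$ inner products $\langle\dat|g_j\rangle$, however it combines them. To see this, let $V$ be the span of the $g_j$, and let $\dat$ be the normalized component orthogonal to $V$ of the template farthest from $V$. The data sets $\pm\dat$ have the same summary, while their overlaps with that template differ by at least $2E_n$.

\section{Meshfree likelihood interpolation}
\label{sec:meshfree}

We keep the division into a start-up stage and an online stage from~\cite{thesis}. The weights, however, are built from the dependence of the waveform on the single variable $x$, rather than from distances in the $d$-dimensional parameter space.

\subsection{Start-up stage}

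\subsubsection{Node placement}
Suppose that $n$ real points $x_k$ and functions $b_k(x)$ give a \emph{sampling formula}
\begin{equation}
\Big|e^{\ii\Phi(x;\lv)}-\sum_{k=1}^n b_k(x)\,e^{\ii\Phi(x_k;\lv)}\Big|\le\eps_0
\qquad(|x|\le a,\ \lv\in\PP).
\label{eq:sampling}
\end{equation}
Put $\vec e(\lv)=(e^{\ii\Phi(x_k;\lv)})_{k=1}^n$, and let $N\le n$ be the dimension of the span of these vectors. We choose the nodes in $\PP$ to maximize $|\det(\vec e(\lv_1),\dots,\vec e(\lv_N))|$, computed in a fixed basis of that span. The next lemma is the standard maximum-volume argument; compare~\cite[Theorem 4.1]{binev}.

\begin{lemma}
\label{lem:nodes}
There is a constant matrix $G$ such that the weights $\vec\beta(\lv)=G\,\vec e(\lv)$ satisfy $|\beta_j|\le1$ and have error $(n+1)\eps_0$, for every noise spectrum.
\end{lemma}
\begin{proof}
Let the $\beta_j$ be the coordinates of $\vec e(\lv)$ in the basis $\vec e(\lv_j)$. They are linear in $\vec e(\lv)$. Cramer's rule and maximality give $|\beta_j|\le1$. In $e^{\ii\Phi(x;\lv)}-\sum_j\beta_je^{\ii\Phi(x;\lv_j)}$ the sampling sums cancel, and at most $n+1$ remainders of size $\eps_0$ are left. This bound is uniform in $x$, so it holds in $L^2(w\,dx)$ for every probability density $w$.
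\end{proof}

\subsubsection{Generation of the interpolants}
As in heterodyning~\cite{cornish,zackay}, we subtract a fixed reference phase $\Phi_{\rm ref}$ of the form~\eqref{eq:pn} and approximate the ratio $e^{\ii(\Phi-\Phi_{\rm ref})}$ by a polynomial. We use one polynomial in $x$, interpolating at the $n$ Chebyshev points of $[-a,a]$.

For $r>1$, let $\mathcal E_r$ be the filled ellipse with foci $\pm a$ and semi-axes $A=a(r+r^{-1})/2$, $B=a(r-r^{-1})/2$. A function that is holomorphic and bounded by $H$ on $\mathcal E_r$ has interpolation error at most $4Hr^{-(n-1)}/(r-1)$ on $[-a,a]$~\cite[Theorem 8.2]{trefethen}. This gives a formula~\eqref{eq:sampling}. By Lemma~\ref{lem:nodes}, at most $n$ nodes then have error
\begin{equation}
\eps_n=\frac{4(n+1)}{r-1}\,e^{U(r)}\,r^{-(n-1)},\qquad
U(r)=\max_{\zeta\in\mathcal E_r,\ \lv\in\PP}\big|\operatorname{Im}[\Phi(\zeta;\lv)-\Phi_{\rm ref}(\zeta)]\big| .
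\label{eq:bound}
\end{equation}
The nodes and $G$ do not depend on the data, and they serve all detectors. When the data arrive, we compute the time series $z(\lv_j,t)$ by fast Fourier transform and store $Z_k(t)=\sum_jG_{jk}\,z(\lv_j,t)$.

\subsection{Online stage}
At a query point, the interpolated overlap is
\begin{equation}
\sum_j\beta_j(\lv)\,z(\lv_j,t)=\sum_{k=1}^n e^{\ii\Phi(x_k;\lv)}Z_k(t),
\label{eq:online}
\end{equation}
which costs $O(n)$ operations. Since $0\le(\ln I_0)'\le1$ on $[0,\infty)$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\Delta\ln\mathcal L|\le\eps\,\rho\,\Big(\sum_i\|\dat^{(i)}\|^2\Big)^{1/2}.
\label{eq:lnl}
\end{equation}
If the right side is at most $b$ throughout the prior, the interpolated posterior density is within a factor $e^{\pm2b}$ of the exact one. Interpolation between stored time samples is a separate step, which we leave as in~\cite{thesis} and do not include in $\eps$.

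\section{Results}
\label{sec:results}

\subsection{Scaling with accuracy}

\begin{theorem}
\label{thm:accuracy}
For all sufficiently large $n$ the following hold.
\begin{enumerate}
\item[(a)] For every PN phase and every compact $\PP$, of any dimension, the scheme of Section~\ref{sec:meshfree} uses at most $n$ nodes and has error $\exp(-n\ln\ln n+Cn)$.
\item[(b)] For the model~\eqref{eq:tf2}, if $\PP$ has non-empty interior in the space of two masses and two spins, then
\[
E_n\ge\exp\big(-n\ln\ln n-Cn\sqrt{\ln\ln n}\,\big).
\]
\end{enumerate}
Consequently, in the setting of (b),
\begin{equation}
N(\eps)=(1+o(1))\,\frac{L}{\ln\ln L}\qquad(\eps\to0).
\label{eq:law}
\end{equation}
\end{theorem}

To prove (a), note that~\eqref{eq:pn} gives $|\Phi(\zeta;\lv)|\le C_0e^{\kappa|\zeta|}$ for all complex $\zeta$, with constants $C_0,\kappa>0$. In~\eqref{eq:bound} take $\Phi_{\rm ref}=0$ and $A=\kappa^{-1}\ln n$. Then $U\le C_0n$ and $r\ge\ln n/(\kappa a)$, which is the claim. Part (b) is proved in Appendices~\ref{app:exp}--\ref{app:lower}. Inverting the two bounds gives~\eqref{eq:law}.

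Equation~\eqref{eq:law} also holds for any larger PN model whose prior contains a set of templates as in (b). An example is a tidal model whose prior extends to zero deformability. Extra parameters therefore affect only lower-order terms, in line with the observation of~\cite{herrmann}.

The double logarithm is caused by the logarithmic terms in the phase. Without them, $e^{\ii\Phi}$ in~\eqref{eq:tf2} would be holomorphic in $v\ne0$. Cauchy's estimates for its Laurent series on $|v|=n^{\pm1/\kappa}$ would then give the faster decay $\exp(-cn\ln n)$. The proof of (b) must therefore use the actual structure of the PN coefficients.

\subsection{Scaling with prior width}
Replacing $\Phi$ by $R\Phi$ dilates the prior by a factor $R$ in the space of phase coefficients, that is, in chirp-time coordinates. Let $N_R(\eps)$ be the least number of nodes for the dilated family. Up to a sign convention, a template passes through frequency $f$ at time $t(f)=(2\pi)^{-1}\partial\Phi/\partial f$. The undilated templates thus sweep the time--frequency area
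\[
\Omega=\int[t_{\max}(f)-t_{\min}(f)]\,df=\frac1{2\pi}\int_{-a}^a\Big[\max_{\PP}\partial_x\Phi-\min_{\PP}\partial_x\Phi\Big]dx .
\]

\begin{theorem}
\label{thm:width}
\begin{enumerate}
\item[(a)] For every PN phase, all large $R$ and $1\le L\le R/2$,
\[
N_R(\eps)\le R\,\Omega+CR^{2/3}(L+\ln R)^{1/3}.
\]
The online sum~\eqref{eq:online} has at most this many terms.
\item[(b)] Suppose that $\PP$ is the closure of a connected open set, and that $\partial_{\lambda^1}\partial_x\Phi\ne0$ on $[-a,a]\times\PP$ for one parameter $\lambda^1$. Then $N_R(\eps)=(1+o(1))R\,\Omega$ as $R,L\to\infty$ with $L=o(R)$.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:areaup} and~\ref{app:arealow}. The condition in (b) says that one parameter shifts the whole time--frequency track in one direction. It always holds if the coalescence time is included in $\lv$, and it holds for the chirp mass when the Newtonian term dominates over the band. The principle that time spread sets the sampling density underlies multibanding~\cite{vinciguerra,morisaki} and is discussed qualitatively in~\cite{tiglio}. The theorem gives the exact constant for the number of nodes. That number grows like $R$, although the prior volume grows like $R^d$.

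\subsection{GW170817 event}
\label{sec:gw}
We evaluate~\eqref{eq:bound} for prior ranges of the size used in~\cite{thesis}: chirp mass $\mathcal M=(1.1976\pm0.0002)M_\odot$, mass ratio $q\in[1,1.14]$, and $|\chi_{1z}|,|\chi_{2z}|\le0.0025$. We take the band $20$--$1620$~Hz, so that $f_0=180$~Hz and $a=\frac13\ln9$.

Each coefficient of $\Phi_{\rm ref}$ is placed at the midpoint of its range. Table~\ref{tab:ranges} bounds the half-ranges. The entries follow from~\eqref{eq:tf2} and the coefficients in~\cite{khan} by the mean value theorem, with $\eta\in[0.24893,0.25]$. For example, $c_{-5}\simeq314.7$ is proportional to $\mathcal M^{-5/3}$, so its half-range is $0.088$. The half-range of $c_{-2}$ receives about $0.17$ from the masses and $0.19$ from the spins. The constant $c_0$ does not contribute to $U$.

\begin{table}[h]
\centering
\begin{tabular}{cccccccc}
\hline\hline
$\Delta c_{-5}$&$\Delta c_{-3}$&$\Delta c_{-2}$&$\Delta c_{-1}$&$\Delta c_{1}$&$\Delta c_{2}$&$\Delta c'$&$\Delta c''$\\ \hline
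0.09&0.05&0.4&0.05&0.2&0.1&0.3&0.02\\
\hline\hline
\end{tabular}
\caption{Upper bounds on the half-ranges of the phase coefficients, in radians.}
\label{tab:ranges}
\end{table}

By the maximum principle it suffices to consider $\zeta=A\cos\vartheta+\ii B\sin\vartheta$. There $|\operatorname{Im}e^{k\zeta}|\le|k|B|\sin\vartheta|\,e^{|k|A|\cos\vartheta|}$. Using $|\cos\vartheta|\le1-\frac12\sin^2\vartheta$ and maximizing over $\sin\vartheta$, we obtain
\[
U(r)\le\frac{B}{\sqrt{eA}}\sum_{k\ne0}\sqrt{|k|}\,e^{|k|A}\Delta c_k+B\,\Delta c'+B(1+A)e^A\,\Delta c'' .
\]
This gives $U(2)\le9.3$ and $U(5/4)\le1.58$. With $r=2$ and 50 nodes,
\[
\eps_{50}\le204\,e^{9.3}\,2^{-49}<4\times10^{-9}.
\]
If all the coefficient ranges are enlarged by a factor of 90, then $r=5/4$ and 800 nodes still give
\[
\eps_{800}\le12816\,e^{142.2}\,(5/4)^{-799}<10^{-11}.
\]

Three detectors with 360~s of Gaussian noise have $\sum_i\|\dat^{(i)}\|^2\simeq3\times2\times360\times1600\simeq1860^2$. For any data of norm at most 2500, Eq.~\eqref{eq:lnl} with 50 nodes gives $|\Delta\ln\mathcal L|\le10^{-5}\rho$ at every point of the prior. This is $3.3\times10^{-4}$ at $\rho=33$. For comparison, Ref.~\cite{thesis} reports a median error of order $10^{-2}$ with 800 nodes, and a few errors near 4. Those figures include its interpolation in time.

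\section{Speed-up analysis}
\label{sec:speed}

For GW170817, the RBF scheme of~\cite{thesis} evaluates 20 SVD coefficients, each from 800 kernels and 330 monomials. This takes $22\,600$ multiply--add operations per detector and query. Equation~\eqref{eq:online} needs 50 phases of nine terms each, 50 exponentials, and a 50-term sum at each of about ten time samples. That is fewer than $1000$ multiply--add operations. The start-up stage filters the data with 16 times fewer templates.

Theorem~\ref{thm:accuracy} also bears on the frequency-compression methods. By Section~\ref{sec:pe}, no ROQ basis and no set of relative-binning summary data can reach uniform error $\eps$ on $\PP$ with fewer than $(1-o(1))L/\ln\ln L$ elements. In the other direction, the exact greedy algorithm, applied to a compact subset of the unit ball of a Hilbert space, has error at most $\sqrt{2E_n}$ after $2n$ steps~\cite[Corollary 3.3]{devore}. Greedy bases for any PN phase therefore need at most $(4+o(1))L/\ln\ln L$ elements, in place of the $O(L^d)$ implied by the bound in~\cite{tiglio}.

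\section{Conclusion and Outlook}
\label{sec:conclusion}

We have determined the number of nodes that meshfree likelihood interpolation requires for PN inspirals, with sharp leading constants in two limits. It is $L/\ln\ln L$ at high accuracy and the swept time--frequency area for wide priors. The number of parameters appears in neither exponent. The same construction gives a guarantee that holds for all data and at every point of the prior.

There are several limitations. The $o(1)$ in~\eqref{eq:law} decays very slowly, so node counts in practice should be taken from~\eqref{eq:bound}. The lower bounds concern worst-case data and a single representation on all of $\PP$; splitting $\PP$ into patches can trade storage for online time. Our counts assume exact arithmetic and omit the offline search for the nodes, and $G$ may be ill-conditioned. The search and $G$ can both be avoided by filtering the data directly with the functions $b_k$, which turns~\eqref{eq:online} into a high-order form of relative binning. Finally, unlike the RBF method, the scheme needs a closed-form phase on a fixed band. The corresponding laws for precessing signals, and for piecewise-defined merger models such as \texttt{IMRPhenomD}, are not addressed here.

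\appendix
\section{Appendix}

The proof of Theorem~\ref{thm:accuracy}(b) has three steps. We first show that the functions $x^ke^{mx}$ are quantitatively independent. We then find a three-dimensional slice of the physical parameter space with a convenient form. Finally we show that the Taylor coefficients of the templates on this slice span almost all of a large space of such functions.

\subsection{Independence of exponential polynomials}
\label{app:exp}
The following estimate is of the type studied by Tur\'an~\cite{turan}. We prove it because the exact dependence on $K$ matters.

\begin{lemma}
\label{lem:exp}
Let $1\le K\le D$ and $F(x)=\sum_mp_m(x)e^{mx}$, where $m$ runs over $D$ consecutive integers in $[-D,D]$ and $\deg p_m<K$. The vector of all coefficients of the $p_m$ has Euclidean norm at most $(CK)^{DK}\|F\|_{L^2[-a,a]}$, where $C$ depends only on $a$.
\end{lemma}
\begin{proof}
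Put $\tau=a/(DK)$ and $(SF)(x)=F(x+\tau)$. Fix $m$ and define
\[
Q(y)=\prod_{l\ne m}\Big(\frac{y-e^{l\tau}}{e^{m\tau}-e^{l\tau}}\Big)^K .
\]
Since $|l\tau|\le a$, we have $|e^{m\tau}-e^{l\tau}|\ge e^{-a}\tau|m-l|$. Also
\[
\prod_{l\ne m}|m-l|\ge\frac{(D-1)!}{2^{D-1}}\ge\Big(\frac{D}{2e}\Big)^{D-1}.
\]
The moduli of the coefficients of $Q$ therefore sum to at most $(C/\tau D)^{K(D-1)}\le(CK)^{DK}$.

The operator $(S-e^{l\tau})^K$ annihilates $p_le^{lx}$. Hence $Q(S)F=q(x)e^{mx}$, where $q=\sigma(\partial_x)p_m$ and $\sigma(\zeta)=Q(e^{(m+\zeta)\tau})$. The shifts in $Q(S)$ lie in $[0,a]$, and $|m|\le D$, so
\[
\|q\|_{L^2[-a,0]}\le e^{aD}(CK)^{DK}\|F\|_{L^2[-a,a]} .
\]
Expansion in Legendre polynomials shows that the moduli of the coefficients of $q$ sum to at most $C^K\|q\|_{L^2[-a,0]}$.

It remains to recover $p_m$ from $q$. For $|\zeta|\le1$, each of the $K(D-1)$ factors of $\sigma(\zeta)$ differs from 1 by at most $e^{3a}|\zeta|$. Thus $|1/\sigma|\le2^{DK}$ on $|\zeta|\le e^{-3a}/2$, and the Taylor coefficients of $1/\sigma$ satisfy $|\sigma_k|\le2^{DK}C^k$. We have $p_m=\sum_{k<K}\sigma_kq^{(k)}$, and each derivative multiplies the coefficient sum by at most $K$. Because $K^K\le e^{DK}$, all these factors, and the sum over $m$, are absorbed in $C^{DK}$.
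\end{proof}

\subsection{A slice of the \texttt{TaylorF2} parameter space}
\label{app:slice}

\begin{lemma}
\label{lem:slice}
There is a map $s\mapsto\lv(s)$ from $[-1,1]^3$ into $\PP$ such that
\begin{equation}
\phi(s):=\Phi(x;\lv(s))-\Phi(x;\lv(0))=\gamma s_3x+\sum_{k=-5}^2g_k(s)v^k ,
\label{eq:slice}
\end{equation}
where the $g_k$ are holomorphic near the closed unit polydisc, and:
\begin{enumerate}
\item[(i)] $g_{-5},g_{-4},g_{-3}$ depend only on $s_1$, and $g_2$ is a constant multiple of $s_2$;
\item[(ii)] $\gamma$, $\partial_1g_{-5}(0)$, $\partial_1g_1(0)$, $\partial_2g_{-2}(0)$ and $\partial_2g_2(0)$ are all non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to $O(\eta^2)$, the terms linear in the spins are~\cite{khan,mishra}
\begin{align*}
\varphi_3:&\quad \tfrac{113}{3}\,\delta\chi_a+\big(\tfrac{113}{3}-\tfrac{76}{3}\eta\big)\chi_s,\\
-\hat\varphi_5:&\quad \big(\tfrac{732985}{2268}+\tfrac{140}{9}\eta\big)\delta\chi_a+\big(\tfrac{732985}{2268}-\tfrac{24260}{81}\eta\big)\chi_s,\\
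-\varphi_7:&\quad \big(\tfrac{25150083775}{3048192}-\tfrac{26804935}{6048}\eta\big)\delta\chi_a+\big(\tfrac{25150083775}{3048192}-\tfrac{10566655595}{762048}\eta\big)\chi_s .
\end{align*}
These are proportional to $\delta\chi_a+(1-\mu\eta+O(\eta^2))\chi_s$, with the three distinct values $\mu\simeq0.67$, $0.97$ and $1.14$. Hence the Jacobians
\[
\mathcal J_3=\frac{\partial(\varphi_3,\hat\varphi_5)}{\partial(\chi_a,\chi_s)},\qquad
\mathcal J_7=\frac{\partial(\varphi_7,\hat\varphi_5)}{\partial(\chi_a,\chi_s)}
\]
are non-zero at zero spin for small $\eta>0$. They are polynomials in $(\delta,\chi_s,\chi_a)$, so $\delta\mathcal J_3\mathcal J_7\ne0$ at some interior point of $\PP$.

Through this point take the slice on which $u/\eta$ is constant. By~\eqref{eq:tf2}, $c''$ is constant on the slice, $c_{-4}=0$, $c_{-3}$ depends only on $\eta$, and
\[
c_{-5}\propto\eta^{-6},\quad c_{-2}\propto\eta^{-3}\varphi_3,\quad c_2\propto\eta\varphi_7,\quad c'\propto\hat\varphi_5/\eta,\quad
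c_1\propto\varphi_6-\tfrac{6848}{21}\ln\eta+\text{const}.
\]
Since $\delta\mathcal J_7\ne0$, the functions $(\eta,c_2,c')$ are local analytic coordinates on the slice. In these coordinates, $\partial c_{-2}/\partial c_2$ is a non-zero multiple of $\mathcal J_3/\mathcal J_7$.

Along a line of constant $(c_2,c')$ the spins solve polynomial equations with non-zero Jacobian, so $\varphi_6$ is an algebraic function of $\eta$. As $\ln\eta$ is not algebraic, $c_1$ is not constant on the line. After moving the base point slightly, we therefore also have $\partial c_1/\partial\eta\ne0$. Take $s$ to be $(\eta,c_2,c')$, centred at this point and rescaled so that the unit polydisc is a sufficiently small neighbourhood of it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:accuracy}(b)}
\label{app:lower}

Multiplication by $e^{-\ii\Phi(x;\lv(0))}$ is unitary, so it suffices to bound the width of the family $e^{\ii\phi(s)}$, $s\in[-1,1]^3$. For large $n$, put
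\[
K=\lceil\ln n\rceil,\qquad\theta=(\ln K)^{-1/2},\qquad J=9+\Big\lceil\frac{(1+\theta)n}{7K}\Big\rceil,\qquad D=7J+3K+1 .
\]
Then $K\le J$, $J\ln n=O(n)$ and $DK=(1+\theta)n+O(K^2)$.

\paragraph{Taylor coefficients.}
Write $e^{\ii\phi(s)}=\sum_\alpha T_\alpha s^\alpha$ with $\alpha=(\alpha_1,\alpha_2,\alpha_3)$. Each $T_\alpha$ is a polynomial in $x$, $v$ and $v^{-1}$. Treating $x$ and $v$ as independent and applying Cauchy's estimate on $|s_j|=|x|=|v|=1$ shows that all its coefficients are bounded by one constant $C$.

By Lemma~\ref{lem:slice}(i), the coefficient of $s^\alpha$ in $\phi$ contains only powers $v^p$ with
\begin{equation}
-5\alpha_1-2\alpha_2-2\alpha_3\le p\le\alpha_1+2\alpha_2+\alpha_3 .
\label{eq:range}
\end{equation}
When $\alpha_3=0$, an endpoint of this range can occur in $\phi$ only if $|\alpha|=1$. The bounds are additive in $\alpha$, so~\eqref{eq:range} holds for $T_\alpha$ as well. For the same reason, the two extreme terms of $T_{(\alpha_1,\alpha_2,0)}$ come only from the linear part of $\phi$. They are
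\begin{equation}
\frac{(\ii\partial_1g_{-5})^{\alpha_1}(\ii\partial_2g_{-2})^{\alpha_2}}{\alpha_1!\,\alpha_2!}\,v^{-5\alpha_1-2\alpha_2}
\quad\text{and}\quad
\frac{(\ii\partial_1g_{1})^{\alpha_1}(\ii\partial_2g_{2})^{\alpha_2}}{\alpha_1!\,\alpha_2!}\,v^{\alpha_1+2\alpha_2},
\label{eq:extreme}
\end{equation}
with the derivatives taken at $0$. By~\eqref{eq:slice}, $T_\alpha$ has degree $\alpha_3$ in $x$, with leading coefficient $(\ii\gamma)^{\alpha_3}T_{(\alpha_1,\alpha_2,0)}/\alpha_3!$.

\paragraph{A triangular subsystem.}
Define the \emph{level} of an integer $p$ as the least $m\ge0$ with $-5m\le p\le2m$. Each level $m\ge1$ consists of the seven integers $-5m,\dots,-5m+4,\ 2m-1,\ 2m$. Order the integers by level, and within a level by absolute value. Order the monomials $x^kv^p$ first by $k$ and then by this order on $p$.

For each $p$ of level $m$ with $10\le m\le J$, choose $(\alpha_1,\alpha_2)$ as follows.
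\begin{itemize}
\item If $p<0$, solve $5\alpha_1+2\alpha_2=-p$ with $0\le\alpha_2\le4$. Then $0\le\alpha_1\le m$. The exponents of $T_{(\alpha_1,\alpha_2,0)}$ lie in $[p,m+8]\subset[p,2m-2]$.
\item If $p=2m-1$ or $p=2m$, take $(1,m-1)$ or $(0,m)$, respectively. The exponents lie in $[-2m-3,p]\subset[-5m+5,p]$.
\end{itemize}
In both cases, $x^kv^p$ is the last monomial occurring in $T_{(\alpha_1,\alpha_2,k)}$. Letting $0\le k<K$, we obtain $n_1=7(J-9)K\ge(1+\theta)n$ functions $T_\alpha$ with distinct last monomials and with $|\alpha|\le3J$. By~\eqref{eq:extreme} and Lemma~\ref{lem:slice}(ii), the coefficient of each last monomial has modulus at least $C^{-J}/(3J)!\ge e^{-Cn}$.

By~\eqref{eq:range}, these functions lie in the span of the $DK$ monomials with $k<K$ and $-5J-2K\le p\le2J+K$. Let $\Gamma$ be their $DK\times n_1$ coefficient matrix, with singular values $\varsigma_1\ge\dots\ge\varsigma_{n_1}$. The rows belonging to the last monomials form a triangular square matrix. The Cauchy--Binet formula then gives $\prod_j\varsigma_j\ge e^{-Cn^2}$. The entries of $\Gamma$ are bounded, so $\varsigma_1\le Cn$. From $\prod_j\varsigma_j\le\varsigma_1^{\,n}\varsigma_{n+1}^{\,n_1-n}$ and $n_1-n\ge\theta n$ we conclude that
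\begin{equation}
\varsigma_{n+1}\ge e^{-Cn/\theta}.
\label{eq:sv}
\end{equation}

\paragraph{Comparison with a subspace.}
Let $\dim V\le n$, and let $\Pi$ be the orthogonal projection onto $V^\perp$. Suppose that $\|\Pi e^{\ii\phi(s)}\|\le\eps$ on $[-1,1]^3$, with $0<\eps\le1$. The span of the first $n+1$ right singular vectors of $\Gamma$ contains a unit vector $(y_\alpha)$ for which $F=\sum_\alpha y_\alpha T_\alpha$ is orthogonal to $V$. Lemma~\ref{lem:exp}, Eq.~\eqref{eq:sv} and $\min w>0$ give
\begin{equation}
\|F\|\ge(CK)^{-DK}e^{-Cn/\theta}.
\label{eq:Flow}
\end{equation}

For an upper bound, note that $\Pi e^{\ii\phi(s)}$ is holomorphic, with norm at most $C$, on the unit polydisc. In the upper half of the unit disc, the harmonic measure of the semicircle at $\zeta$ is $\frac2\pi\arg\frac{1+\zeta}{1-\zeta}\le2|\zeta|$, and the lower half is symmetric. Apply the two-constants theorem in each of the three variables in turn. For $|s_j|\le1/n$ this gives
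\[
\|\Pi e^{\ii\phi(s)}\|\le C\eps^{(1-2/n)^3}\le C\eps^{1-6/n}.
\]
Cauchy's estimate yields $\|\Pi T_\alpha\|\le Cn^{3J}\eps^{1-6/n}$ for the chosen $\alpha$. Hence
\begin{equation}
\|F\|=\|\Pi F\|\le e^{Cn}\eps^{1-6/n}.
\label{eq:Fup}
\end{equation}
Comparing~\eqref{eq:Flow} with~\eqref{eq:Fup}, we find
\[
\Big(1-\frac6n\Big)\ln\frac1\eps\le DK\ln(CK)+\frac{Cn}{\theta}\le n\ln K+Cn\sqrt{\ln K}.
\]
Since $\ln K=\ln\ln n+o(1)$ and $V$ was arbitrary, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:width}(a)}
\label{app:areaup}

We use Gaussian-windowed cardinal sampling, with the contour argument of Schmeisser and Stenger~\cite{schmeisser}. Let $1\le\ell\le R$ and $Y=(\ell/R)^{2/3}$. Divide $[-a,a]$ into $\lceil Y^{-1/2}\rceil$ equal intervals. For one interval $I$, let $\omega_\pm$ be the extreme values of $\partial_x\Phi$ over $\PP$ at the midpoint of $I$, and put
\[
g(\zeta)=\exp\big(\ii R[\Phi(\zeta;\lv)-\tfrac12(\omega_++\omega_-)\zeta]\big).
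\]
The phase is real on the real axis, and its second derivative is bounded on compact sets. Within distance $4Y$ of $I$ we therefore have
\[
|g(\zeta)|\le e^{W|\operatorname{Im}\zeta|},\qquad W=\tfrac12R(\omega_+-\omega_-)+CR\sqrt Y .
\]
Put $W'=W+2\ell/Y=W+2R\sqrt Y$. The zeros of $\sin W'\zeta$ form a grid of spacing $\pi/W'\le\pi Y/2$.

For $x\in I$ off the grid, integrate
\[
\frac{1}{2\pi\ii}\,\frac{g(\zeta)}{\zeta-x}\,\frac{\sin W'x}{\sin W'\zeta}\,e^{-\ell(\zeta-x)^2/Y^2}
\]
around a rectangle with horizontal sides $\operatorname{Im}\zeta=\pm Y$. Choose its vertical sides midway between grid points, at distances from $x$ between $Y$ and $Y+\pi/W'$. On the contour $|\sin W'\zeta|\ge\frac13e^{W'|\operatorname{Im}\zeta|}$. Writing $\zeta-x=Y(\xi+\ii y)$, the integrand has modulus at most
\[
\frac{3}{2\pi Y}\exp\big(\ell[y^2-2|y|-\xi^2]\big)\le\frac{3e^{-\ell}}{2\pi Y}.
\]
The perimeter is less than $15Y$, so the integral has modulus at most $8e^{-\ell}$. The poles contribute $g(x)$ and multiples, independent of $\lv$, of the values of $g$ at grid points within $3Y$ of $I$. On the grid no approximation is needed. We thus have a formula~\eqref{eq:sampling} for $R\Phi$ with $\eps_0=8e^{-\ell}$.

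The interval $I$ uses at most $(|I|+6Y)W'/\pi+1$ points. The function $\max_\PP\partial_x\Phi-\min_\PP\partial_x\Phi$ is Lipschitz, and $RY\ge1$. Summing over the intervals gives
\[
n\le R\,\Omega+CR\sqrt Y=R\,\Omega+CR^{2/3}\ell^{1/3}.
\]
In particular $8(n+1)\le C_1R$, with $C_1\ge1$ independent of $\ell$. Take $\ell=L+\ln(C_1R)$ and apply Lemma~\ref{lem:nodes}. \qed

\subsection{Proof of Theorem~\ref{thm:width}(b)}
\label{app:arealow}

Only the lower bound remains. We use the trace method of Kac, Murdock and Szeg\H o~\cite{kms}. Let $p$ be a smooth probability density with compact support in the interior of $\PP$, and put
\[
k_R(x,y)=\int e^{\ii R[\Phi(x;\lv)-\Phi(y;\lv)]}\,p(\lv)\,d\lv .
\]
The bracket equals $x-y$ times a smooth function whose $\lambda^1$-derivative is bounded away from zero. Two integrations by parts give $|k_R(x,y)|\le C(1+R|x-y|)^{-2}$. By the same hypothesis, $\partial_x\Phi(x;\lv)$ has a smooth, compactly supported density $\nu_x(\omega)$ under $p$. As $R\to\infty$,
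\[
k_R(x+y/R,\ x+y'/R)\longrightarrow\int e^{\ii(y-y')\omega}\,\nu_x(\omega)\,d\omega .
\]

Let $\xi_1\ge\xi_2\ge\dots\ge0$ be the eigenvalues of the operator on $L^2[-a,a]$ with kernel $R\sqrt{w(x)w(y)}\,k_R(x,y)$. Schur's test bounds them uniformly in $R$. In the integral for the trace of the $m$th power, substitute $x_j=x_1+y_j/R$ for $j\ge2$. The decay of $k_R$ allows dominated convergence, and the convolution theorem gives
\[
\frac1R\sum_j\xi_j^m\longrightarrow\frac1{2\pi}\iint\big[2\pi w(x)\nu_x(\omega)\big]^m\,d\omega\,dx\qquad(m\ge1).
\]
The same limit holds with $\xi^m$ replaced by any continuous $F(\xi)$ that vanishes near zero, since $F(\xi)/\xi$ can be approximated uniformly by polynomials.

Fix $\theta\in(0,1)$. The density $\nu_x$ is positive on the image of $\{p>0\}$ under $\partial_x\Phi(x;\cdot)$. By connectedness, the image of the whole interior of $\PP$ is an interval with endpoints $\min_\PP\partial_x\Phi$ and $\max_\PP\partial_x\Phi$. This interval is non-degenerate, so $\Omega>0$. By monotone convergence we can choose $p$ so that $\{(x,\omega):\nu_x(\omega)>0\}$ has area greater than $2\pi(1-\theta/2)\Omega$. There is then a $\tau>0$ such that, for large $R$, at least $(1-\theta/2)R\Omega$ eigenvalues exceed $\tau$.

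The operator is $R$ times the $p$-average of the projections onto the templates. For any subspace $V$ of dimension $n\le(1-\theta)R\Omega$, it follows that
\[
\max_{\lv}\operatorname{dist}(h_{\lv},V)^2\ \ge\ \frac1R\sum_{j>n}\xi_j\ \ge\ \frac{\theta\,\Omega\,\tau}{2}.
\]
The right side is positive and independent of $R$. Hence $N_R(\eps)>(1-\theta)R\Omega$ for large $R$ and small $\eps$. \qed

\end{document}
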